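# Modem illumination without monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-modem illuminates every point that it reaches along a straight segment crossing at most $k$ walls. Aichholzer et al. proved that $\lceil (n-2)/(2k+3)\rceil$ modems are always sufficient and sometimes necessary for a monotone $n$-gon. We remove the monotonicity assumption. For any polygon with $n$ edges, with or without holes, at most $1+\frac{15n}{4(k+1)}$ modems on the boundary illuminate the whole plane. For every $k$, some simple $n$-gons need $\lfloor n/(k+3)\rfloor$ modems. We also show that the fractional version of the problem has leading term exactly $n/k$.

## 1. Introduction

Two segments *cross* if they meet in exactly one point and this point is in the relative interior of both. Given a set $S$ of segments, let $\operatorname{cr}(q,z)$ be the number of its members crossed by $qz$. A $k$-modem at $q$ *illuminates* $z$ if $\operatorname{cr}(q,z)\le k$. Crossings survive small perturbations, so the set illuminated by finitely many modems is closed.

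For a polygon $P$, the set $S$ consists of the edges. As in [1], modems must lie in $P$, possibly on its boundary. Let $g_k(n)$ be the largest number of $k$-modems needed to illuminate a simple $n$-gon.

### Previous results

Chvátal [5] proved that $g_0(n)=\lfloor n/3\rfloor$. Aichholzer et al. [1] proved the tight bound $\lceil (n-2)/(2k+3)\rceil$ for monotone polygons and left general polygons open.

**Upper bounds.** Duque and Hidalgo-Toscano [6] proved $g_k(n)=O(n/k)$, with an unspecified constant coming from a cutting lemma. For orthogonal polygons and disjoint axis-parallel segments they obtained $6n/k+1$.

A stronger bound follows from a theorem of Asano et al. [2] (see also [8]): given $n$ disjoint segments, every finite point set has a straight-line spanning tree that crosses each segment at most four times. If no two of $m$ points illuminate each other, this gives $(m-1)(k+1)\le 4n$. A maximal set of such points illuminates everything, so $1+4n/(k+1)$ modems suffice. I have not seen this consequence stated, but I take the constant $4$ as the one to beat. For axis-parallel segments, the same argument with [7] gives the constant $3$.

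**Lower bounds.** For $k=2$, Ballinger et al. [3] proved $g_2(n)\ge\lfloor n/6\rfloor$, and Cannon et al. [4] improved this to $\lfloor n/5\rfloor$. For other $k\ge1$, the best lower bound I know of is the monotone bound of [1].

### New results

Throughout, $k\ge0$ is an integer.

**Theorem 1.** Let $S$ be a set of $n\ge1$ segments with pairwise disjoint relative interiors. The whole plane can be illuminated by at most
$$1+\frac{15\,n}{4(k+1)}$$
$k$-modems placed on segments of $S$. In particular, this bound holds for every polygon with $n$ edges, with or without holes.

**Theorem 2.** For every $n\ge3(k+3)$ there is a simple $n$-gon $P$ containing $\lfloor n/(k+3)\rfloor$ points, no two of which are illuminated by a single $k$-modem in $P$.

Thus, for $n\ge 3(k+3)$,
$$\left\lfloor\frac{n}{k+3}\right\rfloor\;\le\; g_k(n)\;\le\;1+\frac{15\,n}{4(k+1)}.$$
For large $k$, the lower bound is asymptotically twice the previous one.

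A *fractional illumination* of $P$ assigns nonnegative weights to finitely many modems in $P$ so that every point of $P$ is illuminated by total weight at least $1$. Let $g_k^*(n)$ be the worst-case infimum of the total weight over simple $n$-gons.

**Theorem 3.** In a polygon with $n\ge k+1$ vertices, every point is illuminated from at least $k+1$ vertices. Consequently, for $n\ge3(k+3)$,
$$\left\lfloor\frac{n}{k+3}\right\rfloor\le g_k^*(n)\le\frac{n}{k+1}.$$

These results do not determine $g_k(n)$ exactly. For simple polygons and large $n$, Theorem 1 improves on Chvátal's bound when $k\ge11$, but not for smaller $k$. It also does not improve the constant $3$ in the axis-parallel case.

*Degenerate sight lines.* One may also count a passage between the interior and exterior of $P$ through a vertex as a crossing. The theorems remain true. The number of interior–exterior alternations along $qz$ is at least $\operatorname{cr}(q,z)$, equals it for $z$ off finitely many lines, and is lower semicontinuous in $z$.

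## 2. The upper bound

Put $K=k+1$. We repeatedly illuminate and remove part of a shrinking polygon, paying for the modems from a potential that starts at $3n$. Two observations drive the proof.

- When both ends of a cut carry modems, a segment reaching the cut counts as only half an obstacle (Lemma 6).
- There are always two candidate cuts, costing three and two modems, whose potential drops add up to at least $4K$ (Lemma 8).

### 2.1 Reduction to disjoint segments

**Proposition 4.** Let $S$ consist of $n\ge1$ pairwise disjoint, non-vertical closed segments in the interior of an axis-parallel rectangle $B$. Suppose their right endpoints have distinct abscissae. Then $B$ can be illuminated by at most $1+15n/(4K)$ modems in $X=\bigcup S$.

*Proof of Theorem 1 from Proposition 4.* Rotate the plane so that no segment is vertical. For large $j$, shorten each segment at both ends by less than $1/j$, making the abscissae of the right endpoints distinct. The shortened segments are disjoint, so Proposition 4 applies with $B=[-j,j]^2$.

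Allowing repetitions, we obtain modems $q_1^j,\dots,q_m^j$, where $m=\lfloor1+15n/(4K)\rfloor$. They lie in the compact union of the original segments. Pass to a subsequence along which $q_i^j\to q_i$ for every $i$.

Fix a point $z$. For some $i$, the modem $q_i^j$ illuminates $z$ in infinitely many of the shortened instances. If $q_iz$ crossed $k+1$ original segments, then $q_i^jz$ would cross their shortened versions for all large $j$. Hence $q_i$ illuminates $z$. ∎

The rest of this section proves Proposition 4.

### 2.2 Bays, gates and regions

Polygons are closed sets, and their edges are the maximal straight parts of their boundaries. The *carriers* are the segments of $S$ and the top and bottom sides of $B$. They are pairwise disjoint. An abscissa is *critical* if it is that of an endpoint of a segment of $S$ or of a vertical side of $B$.

A *bay* is a simple polygon $R\subseteq B$ with two properties:

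- **(a)** Every non-vertical edge lies in a carrier, and every vertical edge has a critical abscissa.
- **(b)** Exactly one vertical edge, called the *mouth*, has $R$ immediately to its left.

In a polygon satisfying (a), vertical and non-vertical edges alternate, because the carriers are disjoint. Its rightmost points therefore form vertical edges having the polygon on their left. In particular, the mouth of a bay is its set of rightmost points.

We maintain a bay $\Omega$ whose mouth is the right side of $B$, together with a set of modems in $X$. A segment $s\in S$ is *live* if it meets $\operatorname{int}\Omega$. Its *live part* is $s\cap\operatorname{int}\Omega$. The invariants are:

- **(I1)** Every reflex vertex of $\Omega$ carries a modem.
- **(I2)** Every live segment is free or anchored. It is *free* if it lies in $\operatorname{int}\Omega$. It is *anchored* if its live part is a half-open segment running from a point of $\partial\Omega$, called its *root*, to its right endpoint (included).
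- **(I3)** Every point of $B\setminus\Omega$ is illuminated.

The potential is
$$\Phi=3\cdot\#\{\text{free segments}\}+2\cdot\#\{\text{anchored segments}\}.$$
Initially $\Omega=B$, there are no modems, and $\Phi=3n$.

A *gate* is a vertical segment $I$ such that:

- its abscissa is critical;
- its relative interior lies in $\operatorname{int}\Omega$;
- each endpoint lies on $\partial\Omega$ or on the live part of an anchored segment.

A gate may cross live segments, including anchored ones. If an endpoint of $I$ lies on the live part of an anchored segment, prolong $I$ leftwards along that segment to its root. This produces a simple path that meets $\partial\Omega$ exactly at its two ends. The path splits $\Omega$ into two simple polygons. Let $R(I)$ be the one immediately to the left of $I$, and let $\Omega'$ be the other.

**Lemma 5.** The polygon $R(I)$ is a bay with mouth $I$, and $\Omega'$ is a bay whose mouth is the right side of $B$. Every reflex vertex of $R(I)$ is a reflex vertex of $\Omega$. Every reflex vertex of $\Omega'$ is a reflex vertex of $\Omega$ or an endpoint of $I$.

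*Proof.* Both polygons satisfy (a), so each has a vertical edge with the polygon on its left. The only candidates are $I$ and the right side of $B$. Since $\Omega'$ lies immediately to the right of $I$, it must contain the right side of $B$. This proves (b) for both polygons.

At a root, the cut only subdivides an angle of $\Omega$. So new reflex angles can occur only at the endpoints of $I$. These are convex vertices of $R(I)$, since they are rightmost points of it. ∎

Call $\Omega$ and the bays $R(I)$ *regions*. There are finitely many regions, and all their reflex vertices carry modems.

The boundary of a region $R$ consists of its mouth, parts of $\partial\Omega$, and parts of at most two anchored segments, which do not meet $\operatorname{int}R$. Hence, if $s\in S$ meets $\operatorname{int}R$, its live part can meet $\partial R$ only in the relative interior of the mouth. Call $s$ *long in $R$* if it does so, and *short in $R$* otherwise. The live part of a short segment lies in $\operatorname{int}R$. Define
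$$\ell(R)=2\cdot\#\{\text{short segments}\}+\#\{\text{long segments}\},$$
$$a(R)=\#\{\text{anchored long segments}\}.$$
The region $R$ is *light* if $\ell(R)\le 2k+1$, and *heavy* otherwise, that is, if $\ell(R)\ge2K$.

### 2.3 Two modems suffice for a light region

**Lemma 6.** Let $R$ be a light region whose mouth meets $X$. Suppose the highest point $p$ and the lowest point $p'$ of $X$ on the mouth carry modems. Then $R$ is illuminated.

*Proof.* The illuminated set is closed. So it suffices to consider $z\in\operatorname{int}R$ lying on no line through two of the following points: $p$, $p'$, the vertices of $R$, and the endpoints of segments of $S$.

Let $zq$ and $zq'$ be the first edges of the shortest paths in $R$ from $z$ to $p$ and to $p'$. Shortest paths bend only at reflex vertices, so $q$ and $q'$ carry modems. By the choice of $z$, the relative interiors of both edges lie in $\operatorname{int}R$. They can therefore cross only segments that are short or long in $R$.

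We claim that no long segment $s$ crosses both edges. Extend $s\cap\operatorname{int}R$ to a chord $C$ of $R$. One end of $C$ lies on the mouth between $p$ and $p'$, inclusive. Thus $C$ splits $R$ into two closed polygons $R^+\ni p$ and $R^-\ni p'$.

Suppose $z\in R^+$. The shortest path from $z$ to $p$ stays in $R^+$, since any excursion could be shortened along $C$. So $zq$ does not cross $s$. Symmetrically, if $z\in R^-$, then $zq'$ does not cross $s$. This proves the claim, and hence
$$\operatorname{cr}(q,z)+\operatorname{cr}(q',z)\le\ell(R)\le2k+1.$$
One of the two terms is at most $k$. ∎

### 2.4 Cutting at a region

Let $R$ be a heavy region, and let $t$ be the largest critical abscissa smaller than that of its mouth. Some segment meets $\operatorname{int}R$, so $t$ is the abscissa of an endpoint of a segment of $S$.

The only vertices of $R$ with abscissa greater than $t$ are the ends of its mouth. Hence the closure of $R\cap\{x>t\}$ is a trapezoid. Let $J$ be its left side.

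The closures of the components of $J\cap\operatorname{int}R$ are gates $I_1,\dots,I_r$. They are separated from one another by vertical edges of $R$. Each of their endpoints is an endpoint of $J$ or a reflex vertex of $R$. We call the regions $R(I_1),\dots,R(I_r)$ the *children* of $R$. They are pairwise disjoint, and together with the trapezoid they make up $R$.

The side $J$ meets $X$. Indeed, each end of $J$ lies in $X$ or on a horizontal side of $B$. If both ends lie on $\partial B$, then $J$ contains a segment endpoint of abscissa $t$.

To *cut at $R$*, place modems at the highest and lowest points of $J\cap X$, and remove the children of $R$ from $\Omega$. The removals are done one at a time, as in Lemma 5.

**Lemma 7.** Cutting at $R$ has the following effects.

1. Invariants (I1) and (I2) are preserved.
2. The potential drops by at least $\ell(R)-a(R)$.
3. The mouth of every child meets $X$, and its highest and lowest points in $X$ carry modems.

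*Proof.* By Lemma 5, a new reflex vertex of $\Omega$ is an endpoint of some $I_i$. If it is a reflex vertex of $R$, it already carries a modem. Otherwise it is an end of $J$. A reflex vertex cannot lie on $\partial B$, so this end lies in $X$ and has just received a modem. This proves (I1).

The live segments change as follows.

- A short segment of $R$ has its live part in $\{x\le t\}$, hence in a child. It ceases to be live, which lowers $\Phi$ by at least $2$.
- A free long segment has its left endpoint in $\{x\le t\}$. It becomes anchored with root on $J$, which lowers $\Phi$ by $1$.
- An anchored long segment remains anchored, with root on $J$.
- An anchored segment whose live part bounds $R$ remains anchored, with root on $J$.

No other live part changes. This proves (I2) and statement 2.

For statement 3, each endpoint of $I_i$ is either an end of $J$ or a point of $X$ that already carries a modem. If neither endpoint is of the second kind, then $I_i=J$. So $I_i$ always meets $X$. If $I_i$ shares its top with $J$, then the highest points of $I_i\cap X$ and $J\cap X$ coincide. The same holds at the bottom. ∎

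A cut therefore preserves all three invariants, provided the removed children are illuminated. By Lemmas 6 and 7, this holds automatically for every light child.

### 2.5 Choosing the cut

**Lemma 8.** If $\Omega$ is heavy, then one of the following can be done while preserving the invariants:

- add at most three modems and lower $\Phi$ by at least $12K/5$;
- add at most two modems and lower $\Phi$ by at least $8K/5$.

*Proof.* No segment reaches the right side of $B$, so $a(\Omega)=0$. Among the heavy regions with $a=0$, choose one, $R$, whose mouth is leftmost. Put $\sigma=\ell(R)$. We describe two candidate cuts.

*First candidate: cut at $R$.* The potential drops by at least $\sigma$. We show that one additional modem suffices to illuminate all the children.

A child with $a=0$ is light by the choice of $R$, and so is illuminated.

Now suppose an anchored segment $b$ is long in a child $R(I)$. It is short in $R$, because $a(R)=0$. Its right endpoint $v$ therefore has abscissa exactly $t$ and lies in the relative interior of $I$. Right endpoints have distinct abscissae, so there is at most one such segment $b$ and at most one such child.

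Place a third modem at $v$. This point splits $I$ into two gates. Their regions are the two parts into which $b$ splits $R(I)$. Both have $a=0$, so both are light by the choice of $R$. On each of the two mouths, the highest and lowest points of $X$ carry modems. By Lemma 6, both regions are illuminated.

*Second candidate.* Among all heavy regions contained in $R$, choose one, $R^*$, whose mouth is leftmost. Here we do not require $a(R^*)=0$. All children of $R^*$ are light, so cutting at $R^*$ preserves the invariants and uses at most two modems.

Compare the contributions of a segment to $\ell(R^*)$ and to $\ell(R)$.

- A segment that is short in $R^*$ is short in $R$, and contributes $2$ to both.
- A free segment that is long in $R^*$ contributes $1$ to $\ell(R^*)$ and at least $1$ to $\ell(R)$.
- An anchored segment that is long in $R^*$ is short in $R$, since $a(R)=0$. It contributes $1$ to $\ell(R^*)$ and $2$ to $\ell(R)$.

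Hence $\sigma\ge\ell(R^*)+a(R^*)$. By Lemma 7, cutting at $R^*$ lowers the potential by at least
$$\ell(R^*)-a(R^*)\;\ge\;2\ell(R^*)-\sigma\;\ge\;4K-\sigma .$$

If $\sigma\ge12K/5$, use the first candidate. Otherwise $4K-\sigma>8K/5$, and we use the second. ∎

*Proof of Proposition 4.* Apply Lemma 8 as long as $\Omega$ is heavy. The potential starts at $3n$, is never negative, and drops in every step, so the process terminates. The drop is at least $4K/5$ per modem, so at most $15n/(4K)$ modems are placed.

At the end $\Omega$ is light. Every live segment is short in $\Omega$, so at most $k$ segments are live. Place one last modem at the rightmost endpoint $p$ of a segment of $S$. Nothing to the right of $p$ was ever removed, so $p\in\Omega$.

For $z\in\operatorname{int}\Omega$ in general position, as in Lemma 6, consider the first edge of the shortest path in $\Omega$ from $z$ to $p$. It ends at a modem and crosses only live segments. So $z$ is illuminated, and by closedness so is all of $\Omega$. Together with (I3), this proves the proposition. ∎

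## 3. The lower bound

The construction extends the five-vertex gadget that Cannon et al. [4] used for $k=2$.

*Proof of Theorem 2.* Let $m=\lfloor n/(k+3)\rfloor\ge3$. Take a strictly convex polygon $C$ with vertices $c_1,\dots,c_m$, indexed cyclically. Fix pairwise disjoint open disks $N_i$ centred at the $c_i$.

For each $i$, use the affine coordinates in which
$$c_i=(0,0),\qquad c_{i-1}=(-1,-1),\qquad c_{i+1}=(1,-1).$$
In these coordinates $C\subseteq\{y\le-|x|\}$. Put $\eta=1/(4k+4)$. For small $\varepsilon>0$, replace $c_i$ by the chain $u_0u_1\cdots u_{k+2}$, where
$$u_0=(-2\varepsilon,0),\qquad u_j=\varepsilon\bigl((-1)^{j-1},\,-(j-1)\eta\bigr)\quad(1\le j\le k+2).$$
Join the last vertex of each chain to the first vertex of the next. The resulting closed curve has $m(k+3)$ vertices.

*The curve is simple.* Each chain is simple. As $\varepsilon\to0$, the joining edges tend to the sides of $C$. So for small $\varepsilon$:

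- the edge arriving at $u_0$ lies in $\{x\le-2\varepsilon\}$;
- the edge leaving $u_{k+2}$ lies in $\{x\ge-\varepsilon\}$ and, apart from its first point, strictly below the chain.

These two edges avoid each other and meet the chain only at its ends. Any remaining pair of edges not belonging to a common chain tends to a pair of disjoint compact sets. Thus the curve bounds a simple polygon $P$.

*The witness points.* In the $i$-th coordinate system, let $w_i=(0,y_0)$ with $y_0=-\varepsilon\eta/4$. The upward ray from $w_i$ crosses only the edge $u_0u_1$, so $w_i\in\operatorname{int}P$.

The polygon $P$ lies within distance $O(\varepsilon)$ of $C$. Hence, for small $\varepsilon$, every point $q=(x,y)\in P\setminus N_i$ satisfies
$$y<-\varepsilon\qquad\text{and}\qquad |x|<2(y_0-y).$$
The segment $w_iq$ therefore descends to height $-\varepsilon/4$ while staying in the strip $|x|<\varepsilon/2$.

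Each of the $k+1$ edges $u_ju_{j+1}$, for $1\le j\le k+1$, spans this strip, passes below $w_i$, and stays above height $-\varepsilon/4$ within the strip. So $w_iq$ crosses all of them.

It follows that a modem in $P$ illuminating $w_i$ must lie in $N_i$. The disks are disjoint, so no modem illuminates two of the $w_i$.

To obtain exactly $n$ vertices, insert the missing ones near the middle of a joining edge, bending it by a sufficiently small amount. This affects none of the estimates. ∎

## 4. The fractional problem

*Proof of Theorem 3.* There are finitely many vertices, and each illuminates a closed set. So it suffices to treat a point $z$ lying on no line through two vertices.

If every vertex illuminates $z$, we are done. Otherwise some ray from $z$ crosses at least $k+1$ edges. Perturb it so that its supporting line contains no vertex.

Rotate the ray about $z$ through a half-turn. At each moment, let $L$ be the set of the first $k+1$ edges that it crosses, or all of them if there are fewer. The set $L$ can change only when the ray passes a vertex $u$ with $\operatorname{cr}(u,z)\le k$. At such a moment, each of the two edges at $u$ either ceases to meet the ray or begins to meet it. In either case, that edge causes at most one member to leave $L$. So at most two edges leave $L$ at $u$.

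No edge meets both of two opposite rays from $z$. Hence all $k+1$ initial members of $L$ leave during the half-turn, and the ray passes at least $(k+1)/2$ vertices that illuminate $z$. Rotating in the other direction gives at least $(k+1)/2$ more. This proves the first statement.

Giving each vertex weight $1/(k+1)$ now yields a fractional illumination of total weight $n/(k+1)$. Conversely, in the polygon of Theorem 2, every fractional illumination puts weight at least $1$ in each disk $N_i$. ∎

Theorem 3 also shows that Theorem 2 is asymptotically the best possible result of its kind. A family of points in an $n$-gon, no two of which can be illuminated by one modem, has at most $n/(k+1)$ members. The lower bounds in Theorem 2, in [4], and for general monotone polygons in [1] all use such families. Raising the leading term of the lower bound above $n/k$ would therefore need a different argument.

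## References

1. O. Aichholzer, R. Fabila-Monroy, D. Flores-Peñaloza, T. Hackl, J. Urrutia and B. Vogtenhuber. Modem illumination of monotone polygons. *Computational Geometry* 68 (2018), 101–118. arXiv:1503.05062.
2. T. Asano, M. de Berg, O. Cheong, L. J. Guibas, J. Snoeyink and H. Tamaki. Spanning trees crossing few barriers. *Discrete & Computational Geometry* 30 (2003), 591–606.
3. B. Ballinger et al. Coverage with $k$-transmitters in the presence of obstacles. *Journal of Combinatorial Optimization* 25 (2013), 208–233.
4. S. Cannon, T. G. Fai, J. Iwerks, U. Leopold and C. Schmidt. Combinatorics and complexity of guarding polygons with edge and point 2-transmitters. arXiv:1503.05681.
5. V. Chvátal. A combinatorial theorem in plane geometry. *Journal of Combinatorial Theory, Series B* 18 (1975), 39–41.
6. F. Duque and C. Hidalgo-Toscano. An upper bound on the $k$-modem illumination problem. arXiv:1410.4099.
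7. M. Hoffmann and C. D. Tóth. Spanning trees across axis-parallel segments. *Proceedings of the 15th Canadian Conference on Computational Geometry*, 2003.
8. D. W. Krumme, E. Rafalin, D. L. Souvaine and C. D. Tóth. Tight bounds for connecting sites across barriers. *Discrete & Computational Geometry* 40 (2008). doi:10.1007/s00454-007-9025-y.
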